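\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\Aa}{\mathcal A}\newcommand{\Bb}{\mathcal B}
\newcommand{\Dd}{\mathcal D}\newcommand{\Ff}{\mathcal F}
\newcommand{\Gg}{\mathcal G}\newcommand{\Hh}{\mathcal H}
\newcommand{\Jj}{\mathcal J}\newcommand{\Mm}{\mathcal M}
\newcommand{\Rr}{\mathcal R}\newcommand{\Ww}{\mathcal W}
\newcommand{\Xx}{\mathcal X}\newcommand{\Zz}{\mathcal Z}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}
\newcommand{\bS}{\mathbf S}\newcommand{\bZ}{\mathbf Z}
\newcommand{\ft}{\mathbf t}\newcommand{\fa}{\mathbf a}
\newcommand{\la}{\lambda}\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}\newcommand{\dd}{\,\mathrm d}
\newcommand{\Coo}{C_0^\infty}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\iprod}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dom}{dom}\DeclareMathOperator{\ran}{ran}
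\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exple}[thm]{Example}
\newtheorem{asm}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=9mm}

\begin{document}

\title{Operator matrices and Schur complements without dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study unbounded operator matrices in Gerhat's distributional framework without assuming that the Schur complement is dominant. The matrix is always spectrally equivalent to its Schur complement acting into a canonical target space. We also give a necessary and sufficient condition for invertibility and Fredholmness to pass to the matrix from the usual Schur complement in the underlying Hilbert space. For self-adjoint and $\Jj$-self-adjoint matrices, the spectrum of the matrix is the closure of the spectrum of the usual Schur complement wherever the latter is defined. Neither the closure nor the symmetry can be omitted.

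For the wave equation with non-negative, locally integrable damping and potential, spectral equivalence was known outside $(-\infty,0]$. We prove it up to closure in the whole complex plane. In every dimension, we construct a smooth damping for which it fails without the closure at almost every negative number.
\end{abstract}

\maketitle

\section{Introduction}

A basic way to study a coupled linear system is to eliminate one of the unknowns. For an operator matrix in a Hilbert space $\Hh=\Hh_1\oplus\Hh_2$, this leads to the Schur complement,
\[
\Aa=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad S(\la)=A-\la-B(D-\la)^{-1}C .
\]
If the entries are unbounded, it is not clear that the elimination preserves the spectrum. Classical results ensure this through relative boundedness of the entries, see \cite{Nagel,Tretter}, as well as \cite{KLT,LS} for the self-adjoint and $\Jj$-self-adjoint cases.

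Gerhat \cite{G} introduced a more flexible setting. The entries act boundedly from spaces of test functions to spaces of distributions, and one studies the maximal restrictions $\Aa_0$ of $\Aa$ to $\Hh$ and $S_0(\la)$ of $S(\la)$ to $\Hh_1$. The main results \cite[Thms.~2.7, 2.8, Cor.~2.9]{G} relate their invertibility and upper semi-Fredholmness. The passage from $S_0(\la)$ to $\Aa_0-\la$ requires dominance: at \emph{each} $\la$ considered, a generalised inverse of a shift of $S_0(\la)$ has to extend boundedly to a suitable space of distributions. The recent works \cite{AGRS,ANS,GS} use the theory in this form.

We determine what holds without this assumption. First, $\Aa_0-\la$ is \emph{always} equivalent to $S(\la)$, provided the latter is regarded as a bounded operator into a canonical space $\Zz$ which is independent of $\la$. The equivalence includes the index and the closedness of the range. Moreover, the discrepancy between $\Aa_0-\la$ and $S_0(\la)$ is measured by a single defect number. These results are elementary once $\Zz$ has been identified, and they contain the theorems of \cite{G} quoted above.

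It remains to decide whether $S_0(\cdot)$ itself determines the spectrum of $\Aa_0$. Our main result, Theorem~\ref{thm:J}, states that
\begin{equation}\label{eq:intro}
\sigma(\Aa_0)\cap\rho(D_0)=\overline{\sigma(S_0(\cdot))}\cap\rho(D_0)
\end{equation}
whenever $\Aa_0$ is self-adjoint or $\Jj$-self-adjoint; here $D_0$ is the realisation of $D$ in $\Hh_2$. For comparison, the equality of spectra in \cite[Thm.~3.6]{LS} requires a relative bound for $C$ with respect to the form of $A$, and holds at points whose distance to $\sigma(D_0)$ exceeds this bound. Without symmetry, \eqref{eq:intro} can fail on an open set, even for generators of contraction semigroups.

Our application is the damped wave equation with damping $a\ge0$ and potential $q\ge0$. Spectral equivalence on $\C\setminus(-\infty,0]$ was proved in \cite{FST} under regularity conditions, and in \cite[Thm.~4.2]{G} for $a,q\in L^1_{\rm loc}$; see also \cite[Sec.~2]{AGRS}. On the negative semi-axis, where unbounded damping typically creates essential spectrum, the form of the Schur complement need not be semi-bounded. There \cite{G} gives equality of the point spectra and one inclusion for the spectra. We prove
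\[
\sigma(\Aa_0)=\overline{\sigma(S_0(\cdot))}
\]
for all non-negative $a,q\in L^1_{\rm loc}$, with no point of $\C$ excluded. The closure is necessary: for a suitable smooth damping on $\R^n$, all negative numbers lie in the essential spectrum of $\Aa_0$, while those in $\sigma(S_0(\cdot))$ form a Lebesgue null set.

Several ingredients are classical. We use operator ranges \cite{FW} and a bordering as in Grushin problems \cite{SZ}. The proof of \eqref{eq:intro} starts from a duality estimate similar to one in the proof of \cite[Thm.~3.6]{LS}. It then combines the resolvent bound near spectral points of positive type \cite{LMM} with a local version of the principle that a vector in the range of $T-s$ for all $s$ in an open set has no spectral mass there, see \cite{Putnam} for normal operators $T$. The counterexample was suggested by the role of square integrable Green functions in \cite{SW}.

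Section~\ref{sec:abstract} treats a fixed spectral parameter. Section~\ref{sec:family} deals with operator families and contains the proof of \eqref{eq:intro}. The damped wave equation is studied in Section~\ref{sec:DWE}.

\subsection{Notation and preliminaries}

All Hilbert spaces are complex, inner products are linear in the first entry, and $\Gg^*$ is the anti-dual of $\Gg$. Bounded operators are denoted by $\Bb(\Gg_1,\Gg_2)$, and $\lesssim$ means inequality up to an irrelevant constant. We write $T\in\Ff_+$ if $T$ is closed with closed range and finite dimensional kernel. The essential spectra $\sigma_{{\rm e}k}(T)$, $k=1,\dots,4$, consist of those $\la$ for which $T-\la$ is, respectively, not semi-Fredholm, not in $\Ff_+$, not Fredholm, and not Fredholm of index zero; see \cite{EE}, also for the standard properties of these classes. For an operator family, $\sigma(T(\cdot))$ is the set of parameters at which $T(\la)$ has no bounded everywhere defined inverse. The sets $\rho$, $\sigma_{\rm p}$ and $\sigma_{{\rm e}k}$ are defined accordingly.

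If $T$ is closed with closed range, we put $\coker T=(\ran T)^\perp$. The generalised inverse $T^\#$ vanishes on $\coker T$ and inverts $T|_{\dom T\cap(\ker T)^\perp}$ on $\ran T$.

For operators $T_j$ with values in Hilbert spaces $\Gg_j$, we write
\[
T_1\sim T_2
\]
if their kernels are isomorphic vector spaces and there is a linear bijection between $\Gg_1/\ran T_1$ and $\Gg_2/\ran T_2$ which is bounded in both directions for the quotient seminorms. The two ranges then have the same codimension, and one is closed (or dense) if and only if the other is.

If $T_j\in\Bb(\Gg_j,\Gg)$, then $\ran T_1+\dots+\ran T_m$ is a Hilbert space with the norm $\norm{z}^2=\min\{\sum\norm{x_j}^2: z=\sum T_jx_j\}$, and it is continuously embedded in $\Gg$. By the closed graph theorem, a bounded operator into $\Gg$ whose range lies in a continuously embedded Hilbert space is bounded into that space. We use this without further comment.

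\section{Main abstract results}\label{sec:abstract}

We first compare $\Aa_0$ and its Schur complement at $\la=0$. The proofs are given in Section~\ref{sec:proofs}.

\subsection{Assumptions and definitions}

The following is the part of \cite[Asm.~2.1]{G} that we need.

\begin{asm}\label{asm:I}
\begin{enumerate}
\item The Hilbert spaces $\Dd_S\subset\Hh_1\subset\Dd_{-1}$ and $\Dd_2\subset\Hh_2\subset\Dd_{-2}$ are continuously embedded, and $\Hh_2$ is dense in $\Dd_{-2}$.
\item $A\in\Bb(\Dd_S,\Dd_{-1})$, $B\in\Bb(\Dd_2,\Dd_{-1})$ and $C\in\Bb(\Dd_S,\Dd_{-2})$.
\item $D_0$ is a closed operator in $\Hh_2$ with closed range, $\dom D_0$ is a dense subspace of $\Dd_2$, and $D_0$, $D_0^\#$ have extensions $D\in\Bb(\Dd_2,\Dd_{-2})$, $D^\ddagger\in\Bb(\Dd_{-2},\Dd_2)$.\hfill//
\end{enumerate}
\end{asm}

\begin{defi}\label{def:main}
With $\Dd=\Dd_S\oplus\Dd_2$ and $\Dd_-=\Dd_{-1}\oplus\Dd_{-2}$, let
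\[
\Aa=\begin{pmatrix}A&B\\C&D\end{pmatrix}\in\Bb(\Dd,\Dd_-),\qquad S=A-BD^\ddagger C\in\Bb(\Dd_S,\Dd_{-1}).
\]
The operators $\Aa_0$ in $\Hh$ and $S_0$ in $\Hh_1$ are their restrictions to $\{x\in\Dd:\Aa x\in\Hh\}$ and $\{f\in\Dd_S:Sf\in\Hh_1\}$. Giving $\dom D_0$ the graph norm, we define the Hilbert space
\[
\Zz=\Hh_1+B(\dom D_0)+\ran S\subset\Dd_{-1}
\]
and write $S_\Zz$ for $S$ regarded as an element of $\Bb(\Dd_S,\Zz)$. The \emph{dominance defect} is
\[
\delta=\dim\Zz/(\Hh_1+\ran S)\in\N_0\cup\{\infty\}.\tag*{//}
\]
\end{defi}

\subsection{Semi-Fredholmness and bounded invertibility}

The operator $S_\Zz$ reflects the properties of $\Aa_0$ with no dominance condition.

\begin{thm}\label{thm:Z}
Let Assumption~{\rm\ref{asm:I}} hold.
\begin{enumerate}
\item If $0\in\rho(D_0)$, then $\Aa_0\sim S_\Zz$. In particular, $0\in\rho(\Aa_0)$ if and only if $S_\Zz$ is bijective.
\item If $\dim\coker D_0<\infty$, then $\Aa_0\in\Ff_+\implies S_\Zz\in\Ff_+\implies S_0\in\Ff_+$.
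\item If $\dim\ker D_0<\infty$, then $S_\Zz\in\Ff_+\implies\Aa_0\in\Ff_+$.
\item If $D_0$ is Fredholm, then $\Aa_0$ is Fredholm if and only if $S_\Zz$ is. In this case $\ind\Aa_0=\ind S_\Zz+\ind D_0$.
\end{enumerate}
\end{thm}

The next theorem identifies exactly what is lost when $S_0$ is used instead.

\begin{thm}\label{thm:defect}
Let Assumption~{\rm\ref{asm:I}} hold.
\begin{enumerate}
\item If $\delta=0$, i.e.\ if $B(\dom D_0)\subset\Hh_1+\ran S$, then $S_0\sim S_\Zz$.
\item Let $0\in\rho(D_0)$. Then $\delta=0$ if and only if $\Hh=(\Hh_1\oplus\{0\})+\ran\Aa_0$, and
\[
0\in\rho(\Aa_0)\iff 0\in\rho(S_0)\ \text{ and }\ \delta=0 .
\]
\item Let $D_0$ be Fredholm. Then $\Aa_0$ is Fredholm if and only if $S_0$ is Fredholm and $\delta<\infty$. In this case
\[
\ind\Aa_0=\ind S_0+\ind D_0-\delta .
\]
\end{enumerate}
\end{thm}

\begin{rem}
Theorem~\ref{thm:defect}~(ii) contains \cite[Thm.~2.7~(i)]{G}. Theorem~\ref{thm:Z}~(ii) gives \cite[Thm.~2.7~(ii)]{G} without its hypotheses on $C$ and on the closedness of $S_0$.

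In \cite[Thm.~2.8, Cor.~2.9]{G}, a Hilbert space $\Dd_{-S}$ with $\Zz\subset\Dd_{-S}\subset\Dd_{-1}$ is given. By \cite[Lem.~2.13]{G}, the hypotheses of \cite[Thm.~2.8~(ii)]{G} provide a left inverse of $S_\Zz$ modulo finite rank, so Theorem~\ref{thm:Z}~(iii) applies. Those of \cite[Thm.~2.8~(i), Cor.~2.9]{G} give $\ran(S-z)=\Dd_{-S}$ for some $z\in\C$, whence $\delta=0$. Thus these results are special cases of the two theorems above.\hfill//
\end{rem}

\subsection{Technical lemmas}

\begin{lem}\label{lem:quot}
Let $T\in\Bb(\Gg_1,\Gg)$ and $\Pi\in\Bb(\Gg_2,\Gg)$ satisfy $\ran T+\ran\Pi=\Gg$. Then $\Pi$ induces a bijection $\Gg_2/\Pi^{-1}(\ran T)\to\Gg/\ran T$ which is bounded in both directions.
\end{lem}

\begin{proof}
The induced map is clearly bijective and bounded. By the open mapping theorem, every $z\in\Gg$ equals $Tx+\Pi y$ with $\norm y\lesssim\norm z$. Taking the infimum over the representatives $z$ of a class bounds the inverse.
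\end{proof}

\begin{lem}\label{lem:closed}
Let $\Gg_1\subset\Gg\subset\Gg_{-1}$ be continuously embedded Hilbert spaces, and let $T_0$ be the maximal restriction to $\Gg$ of $T\in\Bb(\Gg_1,\Gg_{-1})$. If $\ran T_0$ is closed and $\dim\ker T_0<\infty$, then $T_0$ is closed in $\Gg$. In particular, $0\in\rho(T_0)$ if $T_0$ is bijective.
\end{lem}

\begin{proof}
As an operator from $\Gg_1$ to $\Gg$, $T_0$ is closed. It therefore has a right inverse $R\in\Bb(\ran T_0,\Gg_1)$. The graph of $T_0$ equals $\{(x,y):y\in\ran T_0,\ x-Ry\in\ker T_0\}$, which is closed in $\Gg\oplus\Gg$.
\end{proof}

\subsection{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:Z}}]
Let $P$ and $Q$ be the orthogonal projections in $\Hh_2$ onto $\ker D_0$ and $\coker D_0$. The identity $D^\ddagger D=I-P$ extends from $\dom D_0$ to $\Dd_2$ by density. Hence $\widehat Q=I-DD^\ddagger\in\Bb(\Dd_{-2})$, which extends $Q$, satisfies $\widehat QD=0$. Define $\bS:\Dd_S\oplus\ker D_0\to\Dd_-$ and $\Pi:\Hh\to\Dd_-$ by
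\[
\bS(f,k)=(Sf+Bk,\widehat QCf),\qquad \Pi(u,v)=(u-BD_0^\#v,Qv).
\]
Let $(f,g)\in\Dd$ and $(u,v)\in\Hh$. The equation $Cf+Dg=v$ holds if and only if $\widehat QCf=Qv$ and $g=D^\ddagger(v-Cf)+k$ for some $k\in\ker D_0$. In that case $Af+Bg=Sf+Bk+BD_0^\#v$. Consequently, $\Aa(f,g)=(u,v)$ if and only if
\begin{equation}\label{eq:elim}
g=D^\ddagger(v-Cf)+k,\qquad \bS(f,k)=\Pi(u,v)\qquad\text{for some }k\in\ker D_0 .
\end{equation}
Thus $(f,k)\mapsto(f,k-D^\ddagger Cf)$ maps $\ker\bS$ bijectively onto $\ker\Aa_0$, and $\ran\Aa_0=\Pi^{-1}(\ran\bS)$. Regard $\bS$ as an operator into $\bZ=\ran\bS+\ran\Pi$. Lemma~\ref{lem:quot} gives
\[
\Aa_0\sim\bS .
\]
By Lemma~\ref{lem:closed}, $\Aa_0$ is therefore boundedly invertible, in $\Ff_+$, or Fredholm exactly when $\bS$ is.

Since $\dom D_0=\ker D_0+\ran D_0^\#$, the projection $\pi_1$ onto the first component maps $\bZ$ boundedly onto $\Zz$. If $\dim\coker D_0<\infty$, then $\ran\widehat Q=\coker D_0$, because $\Hh_2$ is dense in $\Dd_{-2}$. As $\Pi(0,v)=(0,v)$ for $v\in\coker D_0$, we then have $\bZ=\Zz\oplus\coker D_0$.

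(i) In this case $\bS=S_\Zz$.

(ii) The restriction of $\bS\in\Ff_+$ to $\Dd_S$ is in $\Ff_+$, and it differs from $f\mapsto(Sf,0)$ by an operator of finite rank. So $S_\Zz\in\Ff_+$. Then $\ker S_0=\ker S$ is finite dimensional and $\ran S_0=\Hh_1\cap\ran S$ is closed in $\Hh_1$, and Lemma~\ref{lem:closed} gives $S_0\in\Ff_+$.

(iii) The operator $\pi_1\bS$ extends $S_\Zz$ by finitely many dimensions, so it is in $\Ff_+$. Hence its right factor $\bS$ is in $\Ff_+$.

(iv) Here $\bS$ is a finite rank perturbation of $S_\Zz\oplus0$, and the zero operator from $\ker D_0$ to $\coker D_0$ has index $\ind D_0$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:defect}}]
We have $\ker S_0=\ker S$ and $\ran S_0=\Hh_1\cap\ran S$. Claim (i) is thus Lemma~\ref{lem:quot} for $S_\Zz$ and the embedding $\Hh_1\to\Zz$. If $0\in\rho(D_0)$, then by \eqref{eq:elim} a vector $(u,v)$ lies in $(\Hh_1\oplus\{0\})+\ran\Aa_0$ exactly when $BD_0^{-1}v\in\Hh_1+\ran S$. This is the first claim in (ii). Finally,
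\[
\dim\Zz/\ran S=\delta+\dim(\Hh_1+\ran S)/\ran S=\delta+\dim\Hh_1/\ran S_0 .
\]
If this number is finite, then the range of the bounded operator $S_\Zz$ is closed, and hence so is $\ran S_0$. The remaining claims now follow from Theorem~\ref{thm:Z} and Lemma~\ref{lem:closed}.
\end{proof}

\section{Spectral equivalence between operator matrix and Schur complement}\label{sec:family}

We now let the spectral parameter vary. The assumption below holds in the setting of \cite[Sec.~3]{G} as soon as the parameter set used there meets $\rho(D_0)$.

\begin{asm}\label{asm:II}
Assumption~\ref{asm:I}~(i) and (ii) hold. The closed operator $D_0$ in $\Hh_2$ has an extension $D\in\Bb(\Dd_2,\Dd_{-2})$, and $D-\la_0$ is bijective for some $\la_0\in\rho(D_0)$.\hfill//
\end{asm}

It follows that $\dom D_0=(D-\la_0)^{-1}\Hh_2=\{g\in\Dd_2:Dg\in\Hh_2\}$, and that this space is dense in $\Dd_2$. For every $\la\in\rho(D_0)$, the operator $D-\la$ is therefore injective. It is also surjective, since its range contains $\Hh_2$ and $(D-\la_0)g=(D-\la)g+(\la-\la_0)g$. Thus Section~\ref{sec:abstract} applies to $\Aa-\la$ and
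\[
S(\la)=A-\la-B(D-\la)^{-1}C,\qquad\la\in\rho(D_0).
\]
We denote the objects of Definition~\ref{def:main} by $S_0(\la)$, $S_\Zz(\la)$ and $\delta(\la)$.

\begin{cor}\label{cor:family}
Let Assumption~{\rm\ref{asm:II}} hold. Then $\Zz$ does not depend on $\la\in\rho(D_0)$, the family $S_\Zz(\cdot)$ is holomorphic in $\Bb(\Dd_S,\Zz)$, and $\Aa_0-\la\sim S_\Zz(\la)$. In particular,
\[
\sigma(\Aa_0)\cap\rho(D_0)=\sigma(S_\Zz(\cdot)).
\]
The same holds for $\sigma_{\rm p}$, $\sigma_{\rm e2}$, $\sigma_{\rm e3}$, $\sigma_{\rm e4}$, and also for $\sigma_{\rm e1}$ if $\Aa_0$ is closed.

If a subspace $\Dd_{-S}\supset\Hh_1+B(\dom D_0)$ satisfies $\ran(S(\la_1)-z)=\Dd_{-S}$ for a single pair $\la_1\in\rho(D_0)$, $z\in\C$, then $\Zz=\Dd_{-S}$.
\end{cor}

\begin{proof}
The resolvent identity gives
\[
S(\la)-S(\la_0)=(\la_0-\la)\big(I+B(D_0-\la)^{-1}(D-\la_0)^{-1}C\big).
\]
The right hand side is holomorphic with values in $\Bb(\Dd_S,\Hh_1+B(\dom D_0))$, which proves the first two claims. The equivalences follow from Theorem~\ref{thm:Z}, and the last claim from the definition of $\Zz$ at $\la_1$.
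\end{proof}

\begin{rem}
Dominance at one point thus identifies $\Zz$ everywhere. For instance, for the second order matrix differential operators of \cite[Sec.~5]{G}, the last condition is verified with $\Dd_{-S}=\Dd_S^*$ in the proof of \cite[Thm.~5.3]{G}. These matrices are therefore spectrally equivalent to $S(\la)\in\Bb(\Dd_S,\Dd_S^*)$ on all of $\rho(D_0)$, including the parameters at which the Schur complement is not sectorial.\hfill//
\end{rem}

\subsection{Self-adjoint and $\Jj$-self-adjoint matrices}

Let $\Jj=J_1\oplus I$, where $J_1=J_1^*=J_1^{-1}$ in $\Hh_1$. We call $\Aa_0$ \emph{$\Jj$-self-adjoint} if $\Jj\Aa_0$ is self-adjoint. The case $J_1=I$ is ordinary self-adjointness, while $J_1=-I$ corresponds formally to $A=A^*$, $D=D^*$, $C=-B^*$.

\begin{thm}\label{thm:J}
Let Assumption~{\rm\ref{asm:II}} hold and let $\Aa_0$ be $\Jj$-self-adjoint.
\begin{enumerate}
\item For all $\la\in\rho(D_0)\setminus\R$, we have $\delta(\la)=0$ and $\Aa_0-\la\sim S_0(\la)$.
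\item The set $\sigma(S_0(\cdot))\cap\R$ is a dense $G_\delta$ subset of $\sigma(\Aa_0)\cap\rho(D_0)\cap\R$.
\end{enumerate}
In particular, $\sigma(\Aa_0)\cap\rho(D_0)=\overline{\sigma(S_0(\cdot))}\cap\rho(D_0)$.
\end{thm}

Theorem~\ref{thm:counter} below shows that the closure is needed. The following example shows that the symmetry is needed.

\begin{exple}
Let $\Hh_1=\Hh_2=\Dd_{\pm2}=\bigoplus_{k\ge1}\C^k$ and $t_k=k^k$. Let $\Dd_S$ and $\Dd_{-1}$ be the sequence spaces with squared norms $\sum t_k^2|f_k|^2$ and $\sum t_k^{-2}|f_k|^2$. With the nilpotent $k\times k$ Jordan block $N_k$, consider
\[
\Aa=\bigoplus_k\begin{pmatrix}-t_k^2(2+N_k)&-t_k\\t_k&0\end{pmatrix},\qquad S(\la)=-\bigoplus_kt_k^2(N_k+w_k),
\]
where $\la\neq0$ and $w_k=2+\la^{-1}+\la t_k^{-2}$. Since $S(1):\Dd_S\to\Dd_{-1}$ is bijective, $\Zz=\Dd_{-1}$ and $1\in\rho(\Aa_0)$. Each block is dissipative, so $\Aa_0$ generates a contraction semigroup.

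We have $\norm{(N_k+w)^{-1}}\ge|w|^{-k}$ for $w\ne0$. By Corollary~\ref{cor:family}, $\sigma(\Aa_0)$ therefore contains all $\la$ with $|2+\la^{-1}|<1$, which is the disc $|\la+\frac23|<\frac13$. On the other hand, for non-real $\la$, neither the numbers $w_k$ nor their limit vanish. Then $\norm{(N_k+w_k)^{-1}}\le c^k$ for some $c>0$, so $\sup_kt_k^{-1}\norm{(N_k+w_k)^{-1}}<\infty$ and $S_0(\la)$ is bijective. Hence $\sigma(S_0(\cdot))\subset\R$.\hfill//
\end{exple}

\subsection{Proof of Theorem~\ref{thm:J}}

We need a boundary estimate for harmonic functions. It is essential that its hypothesis involves no uniformity in the boundary point.

\begin{lem}\label{lem:harm}
Let $h\ge0$ be harmonic in $\{|\zeta|<1,\ \im\zeta>0\}$ with non-tangential limit zero at every point of $(-1,1)$. Then $h(\ii\eta)\le6\eta\,h(\ii/3)$ for $0<\eta\le1/3$.
\end{lem}

\begin{proof}
The function $\kappa(\zeta)=2\zeta/(1+\zeta^2)$ maps the half-disc conformally onto the upper half-plane. It maps $(-1,1)$ onto itself with positive derivative. By the Herglotz representation,
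\[
\widetilde h(w):=h(\kappa^{-1}(w))=b\im w+\int_\R\frac{\im w}{|t-w|^2}\dd\nu(t)
\]
with $b\ge0$ and a positive measure $\nu$. For every $t\in(-1,1)$,
\[
\nu([t-\eps,t+\eps])\le2\eps\,\widetilde h(t+\ii\eps)=o(\eps),\qquad\eps\to0.
\]
The distribution function of $\nu$ thus has derivative zero at every point of $(-1,1)$, so $\nu((-1,1))=0$. For $0<y\le3/4$ and $|t|\ge1$ we have $t^2+(3/4)^2\le2(t^2+y^2)$, and hence $\widetilde h(\ii y)/y\le\frac83\widetilde h(3\ii/4)$. It remains to note that $\kappa(\ii/3)=3\ii/4$ and $\kappa(\ii\eta)=\ii y$ with $0<y\le9\eta/4$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:J}}]
Write $[x,y]=\iprod{\Jj x}{y}$ and $x=(x_1,x_2)$. For $x\in\dom\Aa_0$ and $\la\in\C$,
\begin{equation}\label{eq:J}
\norm x^2\le[x,x]+2\norm{x_1}^2,\qquad \im[x,(\Aa_0-\la)x]=(\im\la)\,[x,x].
\end{equation}

(i) For non-real $\la$, \eqref{eq:J} yields $\norm x\lesssim\norm{x_1}+\norm{(\Aa_0-\overline\la)x}$. Since $\Aa_0^*=\Jj\Aa_0\Jj$, the same estimate holds for $\Aa_0^*$. It says that the adjoint of the closed, densely defined operator
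\[
\Hh_1\oplus\dom\Aa_0\ni(u,w)\mapsto(u,0)+(\Aa_0-\la)w\in\Hh
\]
is bounded below. This operator is therefore surjective, and the claim follows from Theorems~\ref{thm:defect} and~\ref{thm:Z}.

(ii) The inclusion $\sigma(S_0(\cdot))\subset\sigma(\Aa_0)$ holds by Theorem~\ref{thm:defect}~(ii). The rest is proved in four steps.

\emph{Step 1: a point $s\in\rho(D_0)\cap\R$ lies in $\rho(S_0(\cdot))$ if and only if, for some $N\in\N$,}
\begin{equation}\label{eq:N}
\norm{x_1}\le N\norm{(\Aa_0-s)x},\qquad x\in\dom\Aa_0 .
\end{equation}
Let $s\in\rho(S_0(\cdot))$. By \eqref{eq:elim} and the closed graph theorem, for $u\in\Hh_1$ the equation $(\Aa_0-s)w=(u,0)$ has a unique solution, and $\norm w\le N\norm u$ for some $N$. Then $\iprod{J_1x_1}{u}=[(\Aa_0-s)x,w]$ gives \eqref{eq:N}.

Conversely, assume \eqref{eq:N}. For $u\in\Hh_1$, the functional $(\Aa_0-s)x\mapsto[x,(u,0)]$ is well-defined and bounded, so it equals $[\,\cdot\,,w]$ for some $w\in\Hh$. By $\Jj$-self-adjointness, $w\in\dom\Aa_0$ and $(\Aa_0-s)w=(u,0)$. Hence $S_0(s)$ is surjective. Every element of $\ker S_0(s)$ is the first component of an element of $\ker(\Aa_0-s)$, so $S_0(s)$ is also injective.

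For fixed $N$, \eqref{eq:N} defines a closed set of real $s$. Thus $\sigma(S_0(\cdot))\cap\R$ is a $G_\delta$ set.

To prove density, let $s_0$ lie in an open interval contained in $\rho(S_0(\cdot))$. We have to show that $s_0\in\rho(\Aa_0)$. Let $N$ be as in \eqref{eq:N} for $s=s_0$. Choose $r>0$ with $8N^2r^2\le1$ such that $U=\{|\la-s_0|<r\}\subset\rho(D_0)$ and $U\cap\R\subset\rho(S_0(\cdot))$.

\emph{Step 2: the resolvent near $s_0$.} Let $\la\in U$, $x\in\dom\Aa_0$ and $y=(\Aa_0-\la)x$. From \eqref{eq:J}, \eqref{eq:N} and $\norm{(\Aa_0-s_0)x}^2\le2\norm y^2+2r^2\norm x^2$, we obtain
\begin{equation}\label{eq:pos}
\tfrac12\norm x^2\le[x,x]+4N^2\norm y^2 .
\end{equation}
For non-real $\la$, put $Y=\norm y/|\im\la|$. Then \eqref{eq:J} and \eqref{eq:pos} give $\norm x^2\le2\norm xY+Y^2$, so $\norm x\le3Y$. This applies to $\overline\la$ as well, and hence to $(\Aa_0-\la)^*$. Therefore $\Rr(\la)=(\Aa_0-\la)^{-1}$ exists for $\la\in U\setminus\R$, with
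\begin{equation}\label{eq:res}
\norm{\Rr(\la)}\le3/|\im\la| .
\end{equation}

\emph{Step 3: the subspace $\Mm=\bigcap_{s\in U\cap\R}\ran(\Aa_0-s)$ is dense in $\Hh$.} It contains $\Hh_1\oplus\{0\}$ and is invariant under all $\Rr(\la)$, $\la\in U\setminus\R$. Suppose that $[y,w]=0$ for all $y\in\Mm$. Then $w_1=0$ and
\[
[(u,0),\Rr(\la)w]=[\Rr(\overline\la)(u,0),w]=0,\qquad u\in\Hh_1 .
\]
So $\Rr(\la)w=(0,g)$, where $Bg=0$ and $(D-\la)g=w_2$. This means that $B(D-\la)^{-1}w_2=0$ on $U\setminus\R$, and by continuity on $U$. Hence
\[
w=(\Aa_0-s)\big(0,(D-s)^{-1}w_2\big),\qquad s\in U\cap\R .
\]
Thus $w\in\Mm$, and $\norm{w_2}^2=[w,w]=0$. We conclude that $w=0$.

\emph{Step 4: a uniform bound on $\Mm$.} For $y\in\Mm$ and $\la\in U$ with $\im\la>0$, let $x(\la)=\Rr(\la)y$ and
\[
h(\la)=\im\big([x(\la),y]+4N^2\norm y^2\la\big)=(\im\la)\big([x(\la),x(\la)]+4N^2\norm y^2\big).
\]
This function is harmonic, and by \eqref{eq:pos},
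\begin{equation}\label{eq:h}
\tfrac12\norm{x(\la)}^2\le\frac{h(\la)}{\im\la}\le\norm{x(\la)}^2+4N^2\norm y^2 .
\end{equation}
For $s\in U\cap\R$, write $y=(\Aa_0-s)x_s$. Then $x(\la)=x_s+(\la-s)\Rr(\la)x_s$ stays bounded as $\la\to s$ non-tangentially, by \eqref{eq:res}. So $h$ has non-tangential limit zero at every $s\in U\cap\R$. Lemma~\ref{lem:harm}, \eqref{eq:h} and \eqref{eq:res} give
\[
\tfrac12\norm{\Rr(s_0+\ii r\eta)y}^2\le\frac6r\,h(s_0+\ii r/3)\le2\big(81r^{-2}+4N^2\big)\norm y^2,\qquad0<\eta\le\tfrac13 .
\]
The constant does not depend on $y$, so by Step 3 the bound holds for all $y\in\Hh$. The resolvent thus stays bounded as $\eta\to0$, which forces $s_0\in\rho(\Aa_0)$.
\end{proof}

\section{Damped wave equation with irregular damping and potential}\label{sec:DWE}

We apply the results to the equation $\partial_t^2u+2a\partial_tu=(\Delta-q)u$ on $\Omega$ with Dirichlet boundary conditions.

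\subsection{Assumptions and main results}

\begin{asm}\label{asm:III}
The set $\Omega\subset\R^n$ is open and $0\le a,q\in L^1_{\rm loc}(\Omega)$.\hfill//
\end{asm}

In this section, $\norm\cdot$ and $\iprod\cdot\cdot$ refer to $L^2$. Consider the forms
\[
\ft[f]=\norm{\nabla f}^2+\norm{q^{1/2}f}^2,\qquad\fa[f]=\norm{a^{1/2}f}^2 .
\]
Let $\Ww$ be the completion of $\Coo(\Omega)$ with respect to $\ft$, and let
\[
\Dd_S=H_0^1(\Omega)\cap\dom q^{1/2}\cap\dom a^{1/2},\qquad\norm f_S^2=\ft[f]+\fa[f]+\norm f^2 .
\]
By \cite[Prop.~4.6]{G}, $\Coo(\Omega)$ is dense in $\Dd_S$, and $\Dd_S$ embeds continuously in $\Ww$. The forms $\ft$ and $\fa$ define operators $-\Delta+q\in\Bb(\Ww,\Dd_S^*)$ and $a\in\Bb(\Dd_S,\Dd_S^*)$. Listing the velocity first, we set
\[
\Aa=\begin{pmatrix}-2a&\Delta-q\\I&0\end{pmatrix},\qquad T(\la)=-\Delta+q+2\la a+\la^2\in\Bb(\Dd_S,\Dd_S^*),\quad\la\ne0,
\]
where $\Aa$ is defined on $\Dd_S\oplus\Ww$. Let $\Aa_0$ be the maximal restriction of $\Aa$ to $L^2(\Omega)\oplus\Ww$, and $S_0(\la)$ that of $S(\la)=-\la^{-1}T(\la)$ to $L^2(\Omega)$. Up to the order of the components, these are the operators of \cite[Thm.~4.2]{G}.

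\begin{thm}\label{thm:DWE}
Let Assumption~{\rm\ref{asm:III}} hold.
\begin{enumerate}
\item For all $\la\ne0$, we have $\Aa_0-\la\sim T(\la)$. Hence $\sigma(\Aa_0)\setminus\{0\}=\sigma(T(\cdot))$, and the same holds for $\sigma_{\rm p}$ and $\sigma_{{\rm e}k}$, $k=1,\dots,4$.
\item With the closure taken in $\C$,
\[
\sigma(\Aa_0)=\overline{\sigma(S_0(\cdot))}.
\]
Moreover, $\sigma(S_0(\cdot))\cap(-\infty,0)$ is a dense $G_\delta$ subset of $\sigma(\Aa_0)\cap(-\infty,0)$.
\end{enumerate}
\end{thm}

The second result shows that the equalities for $\sigma$ and $\sigma_{\rm e2}$ in \cite[Thm.~4.2]{G} do not extend to the negative semi-axis as they stand.

\begin{thm}\label{thm:counter}
Let $n\ge1$, $\Omega=\R^n$ and $q=0$. There exists $0\le a\in C^\infty(\R^n)$ such that $(-\infty,0)\subset\sigma_{\rm e2}(\Aa_0)$, while $\sigma(S_0(\cdot))\cap(-\infty,0)$ has Lebesgue measure zero.
\end{thm}

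\begin{rem}
Suppose that $\Dd_S$ embeds compactly in $L^2(\Omega)$, as it does if $a(x)\to\infty$ for $|x|\to\infty$. Let $0\le K_S\le I$ represent $\ft$ in the Hilbert space $\Dd_S$. Then $T(\la)$ is represented by $K_S+2\la(I-K_S)$ plus a compact operator, and Theorem~\ref{thm:DWE}~(i) gives
\[
\sigma_{\rm e2}(\Aa_0)\setminus\{0\}=\Big\{-\frac{\tau}{2(1-\tau)}:\tau\in\sigma_{\rm e2}(K_S)\cap(0,1)\Big\}.
\]
For dampings that are form bounded with respect to $\ft$, a formula of this type is known, see \cite{JT}.\hfill//
\end{rem}

\subsection{Realisation of matrix and Schur complement}

\begin{prop}\label{prop:DWE}
Assumption~{\rm\ref{asm:II}} holds with $\Hh_1=L^2(\Omega)$, $\Dd_{-1}=\Dd_S^*$, $\Hh_2=\Dd_{\pm2}=\Ww$ and $D_0=D=0$. Moreover, $\Zz=\Dd_S^*$, and $\Aa_0$ is $\Jj$-self-adjoint with $J_1=-I$.
\end{prop}

\begin{proof}
The first claim is immediate. The form of $T(1)$ is coercive on $\Dd_S$, so $T(1)$ is bijective. Hence $\Zz=\Dd_S^*$ and $1\in\rho(\Aa_0)$. For $x=(f,g)\in\dom\Aa_0$,
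\[
[\Aa_0x,x]=2\fa[f]+\iprod gf_\Ww+\iprod fg_\Ww\in\R .
\]
Thus $\Jj(\Aa_0-1)$ has a bounded symmetric inverse and is self-adjoint. So is $\Jj\Aa_0$; cf.\ the formula for the adjoint in \cite[Sec.~2]{AGRS}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:DWE}}

The abstract results do not cover the point $0\in\sigma(D_0)$, which we treat separately.

\begin{lem}\label{lem:zero}
Zero is not an isolated point of $\sigma(\Aa_0)$.
\end{lem}

\begin{proof}
Suppose that a punctured neighbourhood of zero lies in $\rho(\Aa_0)$. By Corollary~\ref{cor:family} and Proposition~\ref{prop:DWE}, $T(\la)$ is bijective there. We show that $0\in\rho(\Aa_0)$.

We first claim that $\norm f^2\lesssim\ft[f]+\fa[f]$ on $\Dd_S$. Otherwise there are $f_k\in\Coo(\Omega)$ with $\norm{f_k}=1$ and $\ft[f_k]+\fa[f_k]\to0$. For $\omega>0$, multiplication by $e_\omega(x)=\exp(\ii\omega x_1)$ is an isomorphism of $\Dd_S$, and
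\[
\big(T(\ii\omega)e_\omega f_k,e_\omega\psi\big)=\ft[f_k,\psi]+2\ii\omega\,\fa[f_k,\psi]-2\ii\omega\iprod{\partial_1f_k}{\psi},\qquad\psi\in\Dd_S .
\]
So $T(\ii\omega)e_\omega f_k\to0$ in $\Dd_S^*$, which is impossible for small $\omega$.

We may therefore use $\ft+\fa$ as the inner product of $\Dd_S$. Let $K$ and $G$ be the bounded self-adjoint operators representing $\ft$ and $\norm\cdot^2$ in this inner product. The operator $K$ is injective, since $\nabla$ is injective on $H_0^1(\Omega)$. The form of $(1+2\mu)^{-1}T(-\mu)$ is represented by
\[
F(\mu)=K-\frac{2\mu}{1+2\mu}I+\frac{\mu^2}{1+2\mu}G .
\]
On some interval $(0,\mu_0)$, the operator $F(\mu)$ is invertible and $F'(\mu)\le-I$. For a unit vector $f$, the real function $\phi(\mu)=(\ft+\fa)[F(\mu)^{-1}f,f]$ then satisfies
\[
\phi'(\mu)\ge(\ft+\fa)[F(\mu)^{-1}f]\ge\phi(\mu)^2 .
\]
So $\phi$ is non-decreasing, and $(1/\phi)'\le-1$ where $\phi\neq0$. Integrating forwards if $\phi(\mu)>0$ and backwards if $\phi(\mu)<0$, we get $|\phi(\mu)|\le1/\min(\mu,\mu_0-\mu)$. Hence $F(\mu)^{-1}$ has norm at most $1/\mu$ for $\mu\le\mu_0/2$.

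The term containing $G$ is $O(\mu^2)$, so $K-2\mu(1+2\mu)^{-1}$ is invertible for all small $\mu>0$. As $K\ge0$ is injective, it follows that $K$ is boundedly invertible. Then $\Ww=\Dd_S$ and $\Delta-q:\Ww\to\Dd_S^*$ is bijective. Consequently $\Aa:\Dd\to\Dd_-$ is bijective, and $0\in\rho(\Aa_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:DWE}}]
By Proposition~\ref{prop:DWE}, Corollary~\ref{cor:family} gives (i). Theorem~\ref{thm:J} gives the $G_\delta$ statement and
\[
\sigma(S_0(\cdot))\subset\sigma(\Aa_0)\setminus\{0\}\subset\overline{\sigma(S_0(\cdot))} .
\]
By Lemma~\ref{lem:zero}, the closure of the middle set is $\sigma(\Aa_0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

The damping will be a sum of narrow, distant bumps. Let $U$ be the unit ball of $\R^n$ and fix $0\le V\in\Coo(U)$, $V\ne0$. Let $\Xx$ consist of all $v\in H^1_{\rm loc}(\R^n)$ with $\nabla v\in L^2$ and, if $n\ge3$, with $v\in L^{2n/(n-2)}$. We give it the norm
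\[
\norm v_\Xx^2=\norm{\nabla v}^2+\norm{V^{1/2}v}^2 .
\]
This is a Hilbert space, continuously embedded in $H^1_{\rm loc}$ by Poincar\'e's inequality. It is standard that $\Coo(\R^n)$ is dense in $\Xx$; for $n\le2$ one uses truncation and logarithmic cut-offs. The form $\norm{V^{1/2}v}^2$ is compact on $\Xx$ and has infinite rank. Therefore the set
\[
\Lambda=\{c>0:\ -\Delta v=cVv\ \text{ for some }\ 0\ne v\in\Xx\}
\]
is countable and non-empty. Put $a_{t,\eps}=t\eps^{-2}V(\cdot/\eps)$.

\begin{lem}\label{lem:bump}
Let $t,\mu>0$ and $2\mu t\notin\Lambda$. If $\eps>0$ is small enough, then all $u\in H^2(U)$ satisfy
\begin{equation}\label{eq:bump}
4\mu\int_Ua_{t,\eps}|u|^2\le\int_U\Big(|\nabla u|^2+\mu^2|u|^2+|(-\Delta+\mu^2-2\mu a_{t,\eps})u|^2\Big).
\end{equation}
\end{lem}

\begin{proof}
Otherwise there are $\eps_k\to0$ and $u_k\in H^2(U)$ with $\int a_{t,\eps_k}|u_k|^2=1$ for which the right hand side is less than $4\mu$. On $\eps_k^{-1}U$, let $v_k=\eps_k^{n/2-1}u_k(\eps_k\,\cdot)$. With norms taken over this ball,
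\[
t\norm{V^{1/2}v_k}^2=1,\qquad\norm{\nabla v_k}\lesssim1,\qquad\norm{(-\Delta-2\mu tV)v_k}\lesssim\eps_k .
\]
If $n\ge3$, the $L^{2n/(n-2)}$-norms of $v_k$ and $u_k$ coincide, and they are bounded by the Sobolev embedding on $U$. A subsequence of $v_k$ thus converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$ to some $v\in\Xx$ with $t\norm{V^{1/2}v}^2=1$ and $-\Delta v=2\mu tVv$. This contradicts $2\mu t\notin\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:counter}}]
\emph{Step 1: construction of $a$.} Let $(t_j)_{j\ge1}$ be dense in $(0,\infty)$. For fixed $t$ and $\eps$, the set of $\mu$ for which \eqref{eq:bump} fails is open. By Lemma~\ref{lem:bump} and dominated convergence, we can choose $0<\eps_j\le1/j$ such that \eqref{eq:bump} holds with $t=t_j$ and $\eps=\eps_j$ for all $\mu\in(0,j)\setminus E_j$, where $E_j$ has measure at most $2^{-j}$.

We choose the centres inductively, starting with $x_1=0$. Given $x_1,\dots,x_m$, let
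\[
a_m=\sum_{j=1}^ma_{t_j,\eps_j}(\cdot-x_j),\qquad H_m(\mu)=-\Delta+\mu^2-2\mu a_m\quad\text{on }H^2(\R^n).
\]
The operators $2\mu a_m(-\Delta+\mu^2)^{-1}$ are compact and holomorphic for $\re\mu>0$, and tend to zero as $\mu\to+\infty$. By the analytic Fredholm theorem, $H_m(\mu)$ is invertible outside a discrete subset of $(0,\infty)$. So there are $r_m\ge|x_m|+1$ and a set $E_m'$ of measure at most $2^{-m}$ such that
\begin{equation}\label{eq:rm}
\norm{H_m(\mu)^{-1}}\le r_m/m,\qquad\mu\in(0,m)\setminus E_m' .
\end{equation}
Choose $x_{m+1}$ with $|x_{m+1}|=2r_m+2$. The balls $x_j+U$ are disjoint and escape to infinity, so $a=\lim_ma_m$ is smooth and non-negative.

\emph{Step 2: $-\mu\in\rho(S_0(\cdot))$ for almost every $\mu>0$.} By the Borel--Cantelli lemma, for almost every $\mu$ there is $j_0>\mu$ with $\mu\notin E_j\cup E_j'$ for all $j\ge j_0$. Fix such $\mu$ and $j_0$. Let $\chi\in\Coo(2U)$ equal one on $U$, and put $\chi_m=\chi(\cdot/r_m)$. Let $l\ge m\ge j_0$, $u\in H^2(\R^n)$ and $h=H_l(\mu)u$. Then
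\begin{equation}\label{eq:energy}
e(u):=\norm{\nabla u}^2+\mu^2\norm u^2=\iprod hu+2\mu\int a_l|u|^2 .
\end{equation}
We apply \eqref{eq:bump} on the balls $x_j+U$ with $j_0<j\le l$, and use that $\chi_m=1$ on the support of $a_{j_0}$. This gives
\[
2\mu\int a_l|u|^2\le\tfrac12\big(e(u)+\norm h^2\big)+2\mu\norm{a_{j_0}}_\infty\norm{\chi_mu}^2 .
\]
Hence $\norm u_{H^1}\le c_1(\norm h+\norm{\chi_mu})$ with $c_1$ independent of $l$ and $m$. Since $a_l=a_m$ on the support of $\chi_m$, we have $H_m(\mu)\chi_mu=\chi_mh-2\nabla\chi_m\cdot\nabla u-(\Delta\chi_m)u$. So \eqref{eq:rm} yields
\[
\norm{\chi_mu}\le\frac{c_2}m\big(r_m\norm h+\norm u_{H^1}\big),
\]
where $c_2$ depends only on $\chi$. Fix $m\ge\max(j_0,2c_1c_2)$. Together with \eqref{eq:energy}, the last two estimates show that
\begin{equation}\label{eq:uniform}
\norm u_{H^1}^2+\int a_l|u|^2\lesssim\norm{H_l(\mu)u}^2\qquad\text{uniformly in }l\ge m .
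\end{equation}

In particular, the self-adjoint operators $H_l(\mu)$ are invertible. Given $h\in L^2(\R^n)$, a subsequence of $H_l(\mu)^{-1}h$ converges weakly in $H^1(\R^n)$ to some $u$. By \eqref{eq:uniform}, $\int a_j|u|^2\lesssim\norm h^2$ uniformly in $j$, so $u\in\Dd_S$. Testing with $\Coo(\R^n)$ shows that $T(-\mu)u=h$. Thus $S_0(-\mu)$ is surjective. It is symmetric, hence also injective, and $-\mu\in\rho(S_0(\cdot))$ by Lemma~\ref{lem:closed}.

\emph{Step 3: $-\mu\in\sigma_{\rm e2}(\Aa_0)$ for every $\mu>0$.} Fix $c\in\Lambda$, a corresponding solution $v$ with $\norm v_\Xx=1$, and a subsequence along which $2\mu t_j\to c$. For $\psi\in\Coo(\R^n)$, write $\psi_j=\eps_j^{1-n/2}\psi((\cdot-x_j)/\eps_j)$. Then $\norm\psi_\Xx\lesssim\norm{\psi_j}_S$ along the subsequence.

Given $0<\eta<1/2$, choose $\varphi\in\Coo(\R^n)$ with $\norm{\varphi-v}_\Xx\le\eta$. For large $j$, the support of $\varphi_j$ lies in $x_j+U$, so
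\[
\norm{\varphi_j}_S^2=\norm{\nabla\varphi}^2+t_j\norm{V^{1/2}\varphi}^2+\eps_j^2\norm\varphi^2 .
\]
Thus $\varphi_j$ is bounded in $\Dd_S$, and $\norm{\varphi_j}_S\gtrsim1$. Since $\norm{\varphi_j}\to0$, it converges weakly to zero in $\Dd_S$. For all $\psi\in\Coo(\R^n)$, the equation for $v$ gives
\begin{align*}
|(T(-\mu)\varphi_j,\psi_j)|&\le\big|\iprod{\nabla\varphi}{\nabla\psi}-2\mu t_j\iprod{V\varphi}{\psi}\big|+\mu^2\eps_j\norm\varphi\norm{\psi_j}\\
&\lesssim\big(\eta+|2\mu t_j-c|+\eps_j\norm\varphi\big)\norm{\psi_j}_S .
\end{align*}
The functions $\psi_j$ exhaust $\Coo(\R^n)$, so $\limsup_j\norm{T(-\mu)\varphi_j}_{\Dd_S^*}\lesssim\eta$. None of the implicit constants depends on $\eta$.

If $T(-\mu)$ were in $\Ff_+$, we would have $\norm u_S\lesssim\norm{T(-\mu)u}_{\Dd_S^*}+\norm{Pu}_S$ with the finite rank projection $P$ onto its kernel. Taking $u=\varphi_j$ would give $1\lesssim\eta$, which is false for small $\eta$. Hence $T(-\mu)\notin\Ff_+$, and Theorem~\ref{thm:DWE}~(i) completes the proof.
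\end{proof}

\begin{thebibliography}{99}

\bibitem{AGRS} A.~Arnal, B.~Gerhat, J.~Royer and P.~Siegl, \emph{Semigroup decay for the wave equation with unbounded damping}, arXiv:2603.21805 (2026).

\bibitem{ANS} A.~Arnal, T.~Nguyen Duc and P.~Siegl, \emph{Resolvent estimates for one-dimensional Dirac operators with imaginary potentials}, arXiv:2606.16049 (2026).

\bibitem{EE} D.~E.~Edmunds and W.~D.~Evans, \emph{Spectral Theory and Differential Operators}, Oxford University Press, 1987.

\bibitem{FW} P.~A.~Fillmore and J.~P.~Williams, \emph{On operator ranges}, Adv. Math. 7 (1971), 254--281.

\bibitem{FST} P.~Freitas, P.~Siegl and C.~Tretter, \emph{The damped wave equation with unbounded damping}, J. Differential Equations 264 (2018), 7023--7054.

\bibitem{G} B.~Gerhat, \emph{Schur complement dominant operator matrices}, J. Funct. Anal. 286 (2024), 110195; arXiv:2205.11653.

\bibitem{GS} B.~Gerhat and P.~Siegl, \emph{Schr\"odinger operators with accretive potentials in weighted spaces}, arXiv:2609.25826 (2026).

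\bibitem{JT} B.~Jacob and C.~Trunk, \emph{Location of the spectrum of operator matrices which are associated to second order equations}, Oper. Matrices 1 (2007), 45--60.

\bibitem{KLT} M.~Kraus, M.~Langer and C.~Tretter, \emph{Variational principles and eigenvalue estimates for unbounded block operator matrices and applications}, J. Comput. Appl. Math. 171 (2004), 311--334.

\bibitem{LMM} H.~Langer, A.~Markus and V.~Matsaev, \emph{Locally definite operators in indefinite inner product spaces}, Math. Ann. 308 (1997), 405--424.

\bibitem{LS} M.~Langer and M.~Strauss, \emph{Spectral properties of unbounded $J$-self-adjoint block operator matrices}, J. Spectr. Theory 7 (2017), 137--190; arXiv:1410.1213.

\bibitem{Nagel} R.~Nagel, \emph{Towards a ``matrix theory'' for unbounded operator matrices}, Math. Z. 201 (1989), 57--68.

\bibitem{Putnam} C.~R.~Putnam, \emph{Ranges of normal and subnormal operators}, Michigan Math. J. 18 (1971), 33--36.

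\bibitem{SW} B.~Simon and T.~Wolff, \emph{Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians}, Comm. Pure Appl. Math. 39 (1986), 75--90.

\bibitem{SZ} J.~Sj\"ostrand and M.~Zworski, \emph{Elementary linear algebra for advanced spectral problems}, Ann. Inst. Fourier 57 (2007), 2095--2141.

\bibitem{Tretter} C.~Tretter, \emph{Spectral Theory of Block Operator Matrices and Applications}, Imperial College Press, 2008.

\end{thebibliography}

\end{document}
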